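\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\PP}{\mathbb P}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\divi}{div}

\newtheorem{thm}{Theorem}[section]
\newtheorem{Lemma}[thm]{Lemma}
\newtheorem{Proposition}[thm]{Proposition}
\newtheorem{Corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[thm]{Definition}
\newtheorem{Example}[thm]{Example}
\newtheorem{Construction}[thm]{Construction}
\numberwithin{equation}{section}

\begin{document}

\title{Wonderful compactifications and blow-ups of spherical orbit closures}
\author{Claude}
\date{Autonomous unpublished manuscript}
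\subjclass[2020]{Primary 14M27; Secondary 14E05, 14E15, 14L30}
\keywords{Wonderful compactifications; Spherical varieties; Symmetric spaces; Blow-ups}

\begin{abstract}
Corniani and Massarenti reached the wonderful compactification of the space of symplectic quadrics by blowing up, one after the other, the orbit closures of a singular projective model. We consider this procedure for the normalized closure of an arbitrary spherical orbit in the projective space of a simple module. We prove that it yields a smooth variety, whose orbits are the strata of the exceptional divisors, exactly when all maximal chains of orbit closures have length equal to the rank. For adjoint symmetric spaces this condition always holds, and no normalization is needed. As an application, every irreducible complete symmetric variety is obtained from each of its fundamental models by blowing up smooth centers.
\end{abstract}

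\maketitle

\section{Introduction}
C. De Concini and C. Procesi attached to every symmetric space of adjoint type a smooth equivariant completion, its \textit{wonderful compactification} \cite{DP83}. The properties of this completion later became a definition. Let $G$ be a semisimple simply connected group. A smooth projective $G$-variety is \textit{wonderful} of rank $r$ if it contains $r$ smooth prime divisors, with non-empty and transversal intersection, whose partial intersections are exactly the orbit closures. Such a variety is \textit{spherical}: a Borel subgroup has a dense orbit in it \cite{Lu96}. Conversely, every spherical orbit in the projective space of a simple $G$-module has a wonderful compactification \cite[Corollary 7.6]{Kn96}, \cite[Section 2.4]{BL11}.

The oldest examples can be built by hand. I. Vainsencher obtained complete quadrics and complete collineations by blowing up the rank strata of a projective space of matrices \cite{Va82}, \cite{Va84}, and M. Thaddeus treated skew forms \cite{Th99}. Constructions starting from Grassmannians are in \cite{Hu14}, \cite{FMW26}, and R. MacPherson and C. Procesi gave a general procedure for compactifications with a conical stratification \cite{MP98}.

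E. Corniani and A. Massarenti showed that Vainsencher's recipe can succeed on a singular variety \cite[Theorem 1.1]{CM20}. Their starting point is the closure $X_{2r}$ of the $Sp(2r)$-orbit of the identity in the projective space of symmetric matrices. They proved that its orbit closures form a chain, computed their dimensions, and showed that blowing them up in increasing order produces a wonderful variety. The proof rests on equations for the tangent cones of $X_{2r}$. An iterated blow-up of the closure of $PSO(2m)$ appears in \cite[Section 4]{HT26}. For general orbit closures in projective spaces, the orbits were described by A. Maffei \cite{Ma09} and J. Gandini \cite{Ga11}, while normality and smoothness were studied in \cite{BGMR11}.

In this paper we find the exact range of validity of the recipe. Let $H\subset G$ be a subgroup containing the center, such that $G/H$ has a wonderful compactification $M$ of rank $r$. A \textit{model} of $G/H$ is a closed $G$-subvariety of the projective space of a $G$-module, having $G/H$ as a dense orbit. It is \textit{simple} if it has only one closed orbit. The closure of any spherical orbit in the projective space of a simple module is a simple model, and so is its normalization. We call $G/H$ an \textit{adjoint symmetric space} if $H$ is the normalizer of the fixed group $G^\theta$ of an involution $\theta$. The length of a chain is the number of its strict inclusions. Lemma \ref{separation} and Theorem \ref{main} give the following.

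\begin{thm}\label{A}
Let $X$ be a simple model of $G/H$. Assume that $X$ is normal, or that $G/H$ is an adjoint symmetric space. Let $Y_1,\dots,Y_m$ be the orbit closures other than $X$, numbered so that $Y_a\subset Y_b$ implies $a\leq b$, and consider the sequence
$$\cS(X):=X^{(m)}\rightarrow X^{(m-1)}\rightarrow\dots\rightarrow X^{(0)}:=X$$
where $X^{(a)}$ is the blow-up of $X^{(a-1)}$ along the strict transform of $Y_a$. Let $E_a\subset\cS(X)$ be the scheme-theoretic inverse image of this center. The following are equivalent:
\begin{itemize}
\item[(a)] every maximal chain of orbit closures of $X$ has length $r$;
\item[(b)] $\cS(X)$ is smooth, $E_1,\dots,E_m$ are smooth and intersect transversally, and the orbit closures of $\cS(X)$ are $\cS(X)$ and the non-empty intersections of the $E_a$.
\end{itemize}
If these conditions hold, then all the centers are smooth, a family of divisors $E_a$ has non-empty intersection exactly when the corresponding $Y_a$ form a chain, and $\cS(X)\to X$ factors through $M$.

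In particular, $\cS(X)$ is wonderful with boundary divisors $E_1,\dots,E_m$ if and only if $m=r$ and $Y_1\subset\dots\subset Y_r$.
\end{thm}

All these are ordinary blow-ups along reduced centers, and no normalization is performed along the way. Theorem \ref{main} also gives the dimensions of the $Y_a$.

A simple model $X$ of an adjoint symmetric space determines a set $\Theta$ of vertices in the Dynkin diagram $\Sigma$ of the restricted root system. If $X$ is the orbit closure of a $G^\theta$-fixed vector of a simple module $V$, then $\Theta$ consists of the restricted simple roots that are not orthogonal to the highest weight of $V^*$. We call $X$ \textit{fundamental} if $\Theta$ is a single vertex. The next statement collects Proposition \ref{symorbits} and Theorem \ref{symfact}.

\begin{thm}\label{B}
Let $X$ be any simple model, normal or not, of any adjoint symmetric space. Then conditions (a) and (b) of Theorem \ref{A} hold, and $\cS(X)=M$ if and only if $\Sigma$ is a path and $\Theta$ is one of its ends.

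In all cases $M$ is obtained from $X$ by successively blowing up the strict transforms of at most $r-|\Theta|$ orbit closures. If $\Sigma$ and $\Theta$ are connected, all these centers can be chosen smooth.
\end{thm}

The theorem of Corniani and Massarenti is the case of $Sp(2r)/N(GL(r))$ with $\Theta$ the first vertex, see Example \ref{symplectic}. The last assertion of Theorem \ref{B} covers every fundamental model of every irreducible adjoint symmetric space, including the exceptional ones.

For a general spherical orbit, one chain of length $r$ is enough to reach $M$ itself, but some hypothesis is needed. This is the content of Corollary \ref{minimal} and Example \ref{hyperdet}.

\begin{thm}\label{C}
Let $X$ be as in Theorem \ref{A}. If $X$ has at least one chain of orbit closures of length $r$, then $M$ is obtained from $X$ by successively blowing up the strict transforms of $r$ orbit closures. On the other hand, for Cayley's hyperdeterminant $X\subset\PP^7$, which is a normal simple model of rank three, the morphism $M\to X$ is not a composition of blow-ups along orbit closures.
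\end{thm}

We also show that normality cannot be omitted from Theorem \ref{A} outside the adjoint symmetric case, and that the connectedness of $\Theta$ cannot be omitted from Theorem \ref{B}.

Equations are not available in this generality. We follow instead, through the blow-ups, the monoid of Borel eigenfunctions that are regular along a closed orbit. The main point is that each spherical root enters this monoid as early as it possibly can. For most roots this follows from a theorem of G. Pezzini, through a reduction to rank one modeled on the one in \cite{Pe07}. The remaining roots need a descent along the Dynkin diagram of the spherical roots, carried out in Lemma \ref{key}.

\subsection*{Organization of the paper}
The ground field $K$ is algebraically closed of characteristic zero. Section \ref{sec:models} collects the facts we need on wonderful varieties and their models. In Section \ref{sec:chain} we compute the blow-ups attached to a single chain of orbit closures, and in Section \ref{sec:all} we glue these computations to prove Theorem \ref{A}. Section \ref{sec:sym} deals with symmetric spaces, and Section \ref{sec:ex} contains the counterexamples.

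\section{Wonderful varieties and their models}\label{sec:models}
We refer to \cite[Chapter 1]{BL11} for the notions recalled below. Fix a Borel subgroup $B\subset G$ and a maximal torus $T\subset B$. Let $S$ be the set of simple roots, and $z\in M$ the point fixed by the opposite Borel subgroup $B^-$.

The boundary divisors $M^\sigma$ of $M$ are indexed by the set $\Sigma\subset\NN S$ of \textit{spherical roots}. For $A\subset\Sigma$ set $M_A=\bigcap_{\sigma\notin A}M^\sigma$. The other $B$-stable prime divisors are the \textit{colors}. They do not contain $z$, their set $\Delta$ is a basis of $\Pic(M)$, and a combination of colors is ample exactly when all its coefficients are positive \cite{Br89}. Up to scalars, the $B$-eigenvectors of $K(G/H)$ are the functions $f_\gamma$, of weight $-\gamma$, where $\gamma=\sum a_\sigma\sigma\in\ZZ\Sigma$, and
\begin{equation}\label{div}
\divi(f_\gamma)=\sum_{\sigma\in\Sigma}a_\sigma M^\sigma-\overline\gamma,\qquad \overline\gamma=\sum_{D\in\Delta}c(D,\gamma)D.
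\end{equation}
We set $\supp\gamma=\{\sigma \:|\: a_\sigma\neq0\}$, and we say that $D$ is \textit{positive on} $\gamma$ if $c(D,\gamma)>0$.

For $\eta\in\ZZ\Delta$ let $F_\eta$ be the canonical rational section of $\cO_M(\eta)$, and $\omega(\eta)$ its $B$-weight. If $\eta\in\NN\Delta$, the translates of $F_\eta$ span a simple module $V_\eta$, which is a linear system without base points. A simple root $\alpha$ \textit{moves} the color $D$ if $\langle\alpha^\vee,\omega(D)\rangle>0$. There are three possibilities, where the equalities are between linear forms on $\ZZ\Sigma$.
\begin{itemize}
\item[-] $\alpha$ moves no color, and $\alpha^\vee=0$. The set of these roots is denoted by $S^p$.
\item[-] $\alpha\in\Sigma$. Then $\alpha$ moves two colors $D^\pm$, and $\alpha^\vee=c(D^+,\cdot)+c(D^-,\cdot)$. They are the only colors positive on $\alpha$, we have $c(D^\pm,\alpha)=1$, and $c(D^\pm,\sigma)\leq0$ for $\sigma\in\Sigma\setminus S$.
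\item[-] $\alpha$ moves one color $D$. Then $c(D,\cdot)=\frac12\alpha^\vee$ if $2\alpha\in\Sigma$, and $c(D,\cdot)=\alpha^\vee$ otherwise.
\end{itemize}

We use the Weyl-invariant scalar product for which the short roots of all the simple factors of $G$ have the same length, every root of a simply laced factor being regarded as short. The set $\Sigma$ is a basis of a root system \cite{Br90}, \cite{Kn96}. In particular it has a Dynkin diagram, and $(\sigma,\sigma')\leq0$ for $\sigma\neq\sigma'$.

\begin{Definition}
For $\sigma\in\Sigma$ let $S_\sigma$ be the set of simple roots occurring in $\sigma$, numbered as in Bourbaki, and let $\sigma^+$ be the positive part of $\overline\sigma$. The \textit{degree} of $\sigma$ is the sum of the coefficients of $\sigma^+$. We call $\sigma$ \textit{strict} unless it is a simple root, or $\alpha_1+\dots+\alpha_n$ with $S_\sigma$ of type $\mathsf B_n$ and $\alpha_n\in S^p$, or $2\alpha_1+\alpha_2$ with $S_\sigma$ of type $\mathsf G_2$.
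\end{Definition}

\begin{Lemma}\label{table}
Every spherical root $\sigma$ has degree one or two.
\begin{itemize}
\item[(i)] If $\sigma^+=D'+D''$, possibly with $D'=D''$, then on $\ZZ\Sigma$ the form $(\sigma,\cdot)$ is a positive multiple of $c(D',\cdot)+c(D'',\cdot)$. Every root of $S_\sigma\setminus S^p$ moves $D'$ or $D''$, and $\sigma$ is strict unless $\sigma\in S$.
\item[(ii)] If $\sigma^+=D$, then $\sigma$ is a short root of $G$, and $\sigma^\vee=\kappa\,c(D,\cdot)+\beta^\vee$ on $\ZZ\Sigma$ for some $\kappa\geq2$ and $\beta\in S_\sigma$. Every root of $S_\sigma\setminus S^p$ other than $\beta$ moves $D$, and $\sigma$ is strict if $\beta\notin S^p$.
\end{itemize}
\end{Lemma}
\begin{proof}
The case $\sigma\in S$ was recalled above. Otherwise the colors positive on $\sigma$ are those moved by the simple roots $\alpha$ with $\langle\alpha^\vee,\sigma\rangle>0$. We go through the list of spherical roots, and of the sets $S^p$ compatible with them, in \cite[Section 1.1.6]{BL11}. Five of its entries are the following.
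$$
\begin{array}{c|l|l|c|c}
S_\sigma & \sigma & \sigma^\vee & \alpha & \beta\\ \hline
\mathsf B_n & \alpha_1+\dots+\alpha_n & 2\alpha_1^\vee+\dots+2\alpha_{n-1}^\vee+\alpha_n^\vee & \alpha_1 & \alpha_n\\
\mathsf C_n & \alpha_1+2\alpha_2+\dots+2\alpha_{n-1}+\alpha_n & \alpha_1^\vee+2\alpha_2^\vee+\dots+2\alpha_n^\vee & \alpha_2 & \alpha_1\\
\mathsf F_4 & \alpha_1+2\alpha_2+3\alpha_3+2\alpha_4 & 2\alpha_1^\vee+4\alpha_2^\vee+3\alpha_3^\vee+2\alpha_4^\vee & \alpha_4 & \alpha_1\\
\mathsf G_2 & 2\alpha_1+\alpha_2 & 2\alpha_1^\vee+3\alpha_2^\vee & \alpha_1 & \alpha_2\\
\mathsf G_2 & \alpha_1+\alpha_2 & \alpha_1^\vee+3\alpha_2^\vee & \alpha_2 & \alpha_1
\end{array}
$$
In each row $\alpha$ is the only simple root with $\langle\alpha^\vee,\sigma\rangle>0$, this pairing is $1$, and $S_\sigma\setminus S^p\subset\{\alpha,\beta\}$. In the third and fourth rows $\beta\in S^p$. This gives (ii).

The entry $\alpha_1+\dots+\alpha_n$ of type $\mathsf A_n$, $n\geq2$, has $S_\sigma\setminus S^p=\{\alpha_1,\alpha_n\}$, and these roots move two distinct colors with value $1$ on $\sigma$. The remaining entries are $2\alpha_1$, the sum of two orthogonal simple roots, the roots of type $\mathsf D_n$ with $n\geq3$, the root $\alpha_1+2\alpha_2+3\alpha_3$ of type $\mathsf B_3$, and the doubles of the first and fourth rows. For each of them the roots of $S_\sigma\setminus S^p$ move a single color, with value $2$ on $\sigma$. Since $S^p$ is orthogonal to $\Sigma$ we get (i).
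\end{proof}

\begin{thm}[{\cite[Theorem 5]{Pe07}}]\label{pezzini}
A wonderful variety embeds equivariantly in the projective space of a simple module if and only if all its spherical roots are strict. In this case $V_\eta$ defines a closed immersion for every ample $\eta\in\NN\Delta$.
\end{thm}

\begin{Lemma}\label{rankone}
Let $\sigma\in\Sigma$, $\eta_1,\eta_2\in\NN\Delta$ and $\eta=\eta_1+\eta_2$. Assume that one of the following holds:
\begin{itemize}
\item[(i)] $\sigma$ is strict, and every root of $S_\sigma\setminus S^p$ moves a color occurring in $\eta_2$;
\item[(ii)] $\sigma\in S$, both colors moved by $\sigma$ occur in $\eta_2$, and exactly one of them occurs in $\eta_1$.
\end{itemize}
Then for $n\gg0$ the section $f_\sigma F_\eta^n$ lies in $A_n:=(V_{\eta_1}V_{\eta_2})^n\subset H^0(M,n\eta)$.
\end{Lemma}
\begin{proof}
Let $Q\supset B^-$ be the parabolic subgroup whose Levi factor $L\supset T$ has simple roots $S_\sigma$, and let $Z\subset M_{\{\sigma\}}$ be the fixed locus of the radical of $Q$. This is a wonderful $L$-variety of rank one containing $z$. Its spherical root is $\sigma$, and its simple roots moving no color are those of $S^p\cap S_\sigma$ \cite[Sections 1.1.4, 1.2.3]{BL11}. The unipotent radical of $Q$ acts trivially on the sections over $Z$ of a line bundle of $M$. Hence a simple $G$-module of sections on $M$ restricts either to zero, or to the simple $L$-module with the same highest weight.

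We claim that $A_1$ embeds $Z$. In case (i) the divisor of $F_{\eta_2}|_Z$ involves all the colors of $Z$, so $V_{\eta_2}$ embeds $Z$ by Theorem \ref{pezzini}. In case (ii) we have $Z=\PP^1\times\PP^1$. A color $D$ restricts to a globally generated bundle of degree $\langle\sigma^\vee,\omega(D)\rangle$ on the diagonal, and $\overline\sigma\sim M^\sigma$ restricts to $\cO(1,1)$. So the two colors moved by $\sigma$ restrict to $\cO(1,0)$ and $\cO(0,1)$, and the others restrict trivially. Thus $V_{\eta_1}$ and $V_{\eta_2}$ define the map $(x,y)\mapsto(x^a,x^by^d)$, with $a,b,d>0$, to a product of projective spaces of binary forms. This is a closed immersion.

By the claim, $A_n\to H^0(Z,n\eta)$ is surjective for $n\gg0$. The function $f_\sigma|_Z$ is non-zero and has poles only along the colors of $Z$, on all of which $F_\eta$ vanishes. So for $n\gg0$ the target contains a simple $L$-module of highest weight $n\omega(\eta)-\sigma$. Then $A_n$ contains a $B$-eigenvector of this weight, which must be proportional to $f_\sigma F^n_\eta$.
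\end{proof}

We now turn to models. Note that the blow-up of a model along a proper $G$-stable subscheme is again a model. Let $R=\bigoplus R_n$ be the homogeneous coordinate ring of a model $X$, and let $O\subset X$ be a closed orbit. By complete reducibility there is a $B$-eigenvector $s\in R_1$ that does not vanish identically on $O$. The $B$-eigenvectors of $R_n$ have the form $f_\gamma s^n$, so $R_n$ is multiplicity free. We write $\cO_{X,O}\subset K(G/H)$ for the local ring at the generic point of $O$.

\begin{Lemma}\label{ideals}
The stalk in $\cO_{X,O}$ of a $G$-stable ideal sheaf is generated by the $G$-translates of the functions $f_\gamma$ that it contains.
\end{Lemma}
\begin{proof}
The degree $n$ part of the corresponding ideal of $R$ is spanned by translates of eigenvectors $f_\gamma s^n$, and $g(f_\gamma s^n)/s^n=(gf_\gamma)(gs/s)^n$, where $gs/s$ is a unit of $\cO_{X,O}$.
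\end{proof}

The following description of the orbits is known, see \cite{Ma09}, \cite{Ga11}. We prove it in the form that we need.

\begin{Proposition}\label{orbits}
Let $X$ be a simple model. The identity of $G/H$ extends to a morphism $\pi:M\to X$, and $\delta:=\divi(\pi^*s)$ lies in $\NN\Delta$. Let $I$ be the set of colors occurring in $\delta$, set
$$\Gamma=\{\gamma\in\NN\Sigma \:|\: c(D,\gamma)\leq0\text{ for all }D\notin I\},$$
and call a subset of $\Sigma$ \emph{feasible} if it is the support of an element of $\Gamma$.
\begin{itemize}
\item[(i)] If $X$ is normal, then $f_\gamma\in\cO_{X,O}$ for all $\gamma\in\Gamma$.
\item[(ii)] The map $J\mapsto Y(J):=\pi(M_J)$ is an isomorphism from the poset of feasible sets onto the poset of orbit closures of $X$. For any $A\subset\Sigma$ we have $\pi(M_A)=Y(A^\circ)$, where $A^\circ$ is the largest feasible subset of $A$.
\end{itemize}
\end{Proposition}
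\begin{proof}
Regard $R_1$ as a linear system on $M$ without fixed components. The center on $X$ of the valuation of $M^\sigma$ is $G$-stable, so it contains $O$. Hence no function of $R_1/s$ has a pole along $M^\sigma$, and $s$ does not vanish on $M^\sigma$. The divisor $\delta$ of $s$ is then a sum of colors. The base locus of $R_1$ is $G$-stable and misses $z$, so it is empty.

Let $X_s=\{s\neq0\}$. By \eqref{div}, $\gamma\in\Gamma$ if and only if $f_\gamma$ is regular on $\pi^{-1}(X_s)$, which gives (i). In general, $\widetilde R=\bigoplus H^0(M,n\delta)$ is finite over $R$. Hence $\widetilde R^U=(\widetilde R\otimes K[G/U])^G$ is finite over $R^U$, where $U$ is the unipotent radical of $B$. Take an equation of integral dependence for $f_\gamma s^n$ that is homogeneous for degree and weight. It shows that, for every $\gamma\in\Gamma$, a positive power of $f_\gamma$ is regular on $X_s$.

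So the feasible sets are the supports of the $\gamma$ such that $f_\gamma s^n\in R$ for some $n$, and they are closed under unions. Every orbit closure of $X$ is of the form $\pi(M_A)$, and its ideal is determined by the eigenvectors it contains. Finally, $f_\gamma s^n$ vanishes on $\pi(M_A)$ if and only if $\supp\gamma\not\subset A$, that is $\supp\gamma\not\subset A^\circ$. This proves (ii).
\end{proof}

In particular, chains of orbit closures of $X$ have length at most $r$.

\section{Blow-ups along a chain of orbit closures}\label{sec:chain}
In this section and in the next one $X$ is a simple model, and either $X$ is normal or $G/H$ is an adjoint symmetric space.

In the symmetric case we will use the following facts \cite{DP83}, \cite[Section 26]{Ti11}. For a suitable choice of $T$ and $B$, the set $S^p$ consists of the simple roots fixed by $\theta$, and $\Sigma=\{\alpha-\theta\alpha \:|\: \alpha\in S\setminus S^p\}$ is the basis of the restricted root system. Moreover, $\sigma=\alpha-\theta\alpha$ for every $\alpha\in S_\sigma\setminus S^p$. Since $M$ is constructed in \cite{DP83} inside the projective space of a simple module, all its spherical roots are strict. As $\theta=-1$ on $\ZZ\Sigma$, it follows that
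\begin{equation}\label{symcolors}
\text{each }\alpha\in S_\sigma\setminus S^p\text{ moves a single color }D,\text{ and }c(D,\cdot)\text{ is a positive multiple of }(\sigma,\cdot).
\end{equation}
All the colors arise in this way.

Fix a chain of orbit closures of length $r$. This amounts to an ordering $\sigma_1,\dots,\sigma_r$ of $\Sigma$ such that all the sets $J_k=\{\sigma_1,\dots,\sigma_k\}$ are feasible. Set $e(D)=0$ for $D\in I$. For $D\notin I$ let $e(D)$ be the least $j$ with $c(D,\sigma_j)\neq0$, or $\infty$ if there is none. Finally, set
$$e(\sigma)=\max\{e(D)\:|\: D\text{ is positive on }\sigma\},\qquad e_j=e(\sigma_j).$$

\begin{Lemma}\label{times}
For $\sigma\notin J_k$, the set $J_k\cup\{\sigma\}$ is feasible if and only if $e(\sigma)\leq k$. In particular $e_j<j$, and $c(D,\sigma_{e(D)})<0$ whenever $0<e(D)<\infty$.
\end{Lemma}
\begin{proof}
Suppose that $\gamma\in\Gamma$ has support $J_k\cup\{\sigma\}$. If $e(D)>k$, then $c(D,\gamma)\leq0$ is a positive multiple of $c(D,\sigma)$. So $e(\sigma)\leq k$, and the last two assertions follow. Now set $\gamma_0=0$ and $\gamma_j=n_j\gamma_{j-1}+\sigma_j$ with $n_j\gg0$. For $D\notin I$ the number $c(D,\gamma_k)$ is negative if $e(D)\leq k$, and zero otherwise. Hence, if $e(\sigma)\leq k$, then $n\gamma_k+\sigma\in\Gamma$ for $n\gg0$.
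\end{proof}

We identify a $G$-invariant valuation $v$ of $K(G/H)$ with the linear form $\gamma\mapsto v(f_\gamma)$. The invariant valuations then form the cone $\mathcal V$ of rational linear forms that are non-negative on $\Sigma$. We refer to \cite{Kn91}, \cite[Section 29]{Ti11} for the toroidal embeddings attached to cones in $\mathcal V$.

\begin{Construction}\label{local}
Choose integers $b_j$ with $e_j\leq b_j<j$, and define a basis $\tau_1,\dots,\tau_r$ of $\ZZ\Sigma$ by
\begin{equation}\label{tau}
\sigma_j=\tau_{b_j+1}+\dots+\tau_j.
\end{equation}
The dual basis $v_1,\dots,v_r$ satisfies $v_j(\sigma_i)=1$ if $b_i<j\leq i$, and $v_j(\sigma_i)=0$ otherwise. So it spans a unimodular cone in $\mathcal V$. Let $N$ be the corresponding toroidal embedding of $G/H$.

The variety $N$ is smooth, and its orbit closures are the partial intersections of $r$ smooth transversal divisors $N_1,\dots,N_r$. It has a unique closed orbit, which is projective. Let $\cO$ be the local ring of $N$ at the generic point of this orbit. Then $f_{\tau_j}$ is an equation of $N_j$ in $\cO$. There is a morphism $N\to M$, under which $N_j$ dominates $M_A$ with $A=\{\sigma\:|\:v_j(\sigma)=0\}$.

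Set $X'_0=X$. Given a morphism $N\to X'_{j-1}$, let $W_j\subset X'_{j-1}$ be the closure of the image of $N_j$, with its reduced structure, and let $X'_j$ be the blow-up of $X'_{j-1}$ along $W_j$.
\end{Construction}

\begin{Proposition}\label{chart}
For $j=1,\dots,r$ the scheme-theoretic inverse image of $W_j$ in $N$ is $N_j$, so that $N\to X'_{j-1}$ lifts to $X'_j$. The resulting morphism $N\to X'_r$ is an open immersion.
\end{Proposition}

The proof needs some preparation. When $N\to X'_j$ is defined, let $O_j\subset X'_j$ be the image of the closed orbit of $N$, and set
$$\cO_j=\cO_{X'_j,O_j},\qquad \Gamma_j=\{\gamma\in\ZZ\Sigma\:|\:f_\gamma\in\cO_j\}\subset\NN\tau_1+\dots+\NN\tau_r.$$
The inclusions $\cO_0\subset\cO_1\subset\dots\subset\cO$ are local, and the ideal of $W_j$ in $\cO_{j-1}$ is $\mathfrak a_j=\cO_{j-1}\cap f_{\tau_j}\cO$.

Suppose that $\tau_j\in\Gamma_{j-1}$. Then $\mathfrak a_j\cO=f_{\tau_j}\cO$. Two $G$-stable ideal sheaves on $N$ that agree at the generic point of the closed orbit are equal, so the first assertion of Proposition \ref{chart} holds for $j$. The principal ideal $\mathfrak a_j\cO_j$ is generated by $f_{\tau_j}$, since the quotient of $f_{\tau_j}$ by a generator lies in $\cO_j$ and is a unit of $\cO$. This ideal is $G$-stable. Therefore
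\begin{gather}
gf_{\tau_j}/f_{\tau_j}\in\cO_j^*\quad\text{for all }g\in G,\label{unit}\\
\gamma\in\Gamma_{j-1}\text{ and }v_j(\gamma)>0\quad\Longrightarrow\quad\gamma-\tau_j\in\Gamma_j.\label{divide}
\end{gather}

\begin{Lemma}\label{key}
Let $k\geq0$, and assume that $\tau_j\in\Gamma_{j-1}$ for $1\leq j\leq k$. Then $\Gamma_k$ contains every spherical root $\sigma$ with $e(\sigma)=k$.
\end{Lemma}
\begin{proof}
Set $\delta_0=\delta$ and $\delta_j=n_j\delta_{j-1}-\overline{\sigma}_j$ with $n_j\gg0$. By Lemma \ref{times} the divisor $\delta_j$ is effective, and the colors occurring in it are those with $e(D)\leq j$. The $\eta\in\ZZ\Delta$ such that $gF_\eta/F_\eta\in\cO_k^*$ for all $g\in G$ form a group containing $\delta$. By \eqref{div} and \eqref{unit} this group contains $\overline\tau_1,\dots,\overline\tau_k$, and hence $\delta_1,\dots,\delta_k$. So $V_{\delta_j}/F_{\delta_j}\subset\cO_k$ for $j\leq k$. It follows that $\sigma\in\Gamma_k$ whenever Lemma \ref{rankone} applies with $\eta_2=\delta_k$ and $\eta_1\in\{0,\delta_0,\dots,\delta_k\}$. By \eqref{symcolors} this settles the symmetric case.

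From now on $X$ is normal, so that $\Gamma\subset\Gamma_0$. This proves the statement for $k=0$, and we assume $k>0$. By Lemma \ref{table}, the argument above applies except in two cases:
\begin{itemize}
\item[-] $\sigma\in S$, and both colors moved by $\sigma$ have $e(D)=k$;
\item[-] $\sigma$ has degree one, and the root $\beta$ of Lemma \ref{table} moves no color with $e(D)\leq k$.
\end{itemize}
In the second case $\beta$ is orthogonal to $\sigma_1,\dots,\sigma_k$. So in both cases $\sigma$ is a root of $G$, it is orthogonal to $\sigma_1,\dots,\sigma_{k-1}$, and $\langle\sigma^\vee,\sigma_k\rangle\leq-2$.

Thus $\sigma$ and $\sigma_k$ are joined by a multiple edge in the Dynkin diagram of $\Sigma$. Let $C$ be the set of the spherical roots in the same connected component that are longer than $\sigma$. Then $\sigma_k\in C$. An element of $C$ is not a short root of $G$, so it has degree two. Moreover, a connected Dynkin diagram has at most one multiple edge, and $\sigma\notin J_k$. Hence
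\begin{equation}\label{long}
\text{every element of }J_k\setminus C\text{ is orthogonal to }C.
\end{equation}

Call a pair $(\gamma,p)$, with $1\leq p\leq k$ and $\gamma\in\NN\sigma_{p+1}+\dots+\NN\sigma_r$, \textit{good} if
\begin{itemize}
\item[(1)] every color $D$ positive on $\gamma$ has $c(D,\gamma)=1$ and $e(D)=p$;
\item[(2)] $\sigma_p\in C$ and $(\gamma,\sigma_p)<0$;
\item[(3)] $\gamma$ is orthogonal to $J_{p-1}\setminus C$.
\end{itemize}
The pair $(\sigma,k)$ is good. We prove by induction on $p$ that $\gamma\in\Gamma_p$ for every good pair. We will use the following consequence of \eqref{tau} and \eqref{divide}, valid for $j\leq k$ and $\xi\in\NN\Sigma$:
\begin{equation}\label{descent}
\xi+\sigma_j\in\Gamma_{e_j}\quad\Longrightarrow\quad\xi\in\Gamma_j.
\end{equation}

Let $(\gamma,p)$ be good, and write $\sigma_p^+=D'+D''$. Since $e(D'),e(D'')\leq e_p<p$, neither color is positive on $\gamma$. By (2) and Lemma \ref{table} we may assume that $c(D',\gamma)<0$. The colors positive on $\gamma$ are negative on $\sigma_p$ by Lemma \ref{times}. Therefore $\gamma'=\gamma+\sigma_p$ satisfies
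$$c(D'',\gamma')\leq1,\qquad c(D,\gamma')\leq0\ \text{ for }D\neq D''.$$
By (3) and \eqref{long}, $\gamma'$ is orthogonal to $J_{p-1}\setminus C$. Set $q=e(D'')\leq e_p$. By \eqref{descent} it is enough to show that $\gamma'\in\Gamma_q$. If $q=0$, then $\gamma'\in\Gamma\subset\Gamma_0$. If $q>0$ and $(\gamma',\sigma_q)<0$, then $(\gamma',q)$ is good and we conclude by induction.

We are left with the case in which $q>0$ and $\sigma_q$ is orthogonal to both $\gamma$ and $\sigma_p$. Then $c(D',\sigma_q)=-c(D'',\sigma_q)>0$. If we had $\sigma_q^+=D'+D'''$, then $c(D''',\gamma)=-c(D',\gamma)>0$, contradicting (1) since $e(D''')<q<p$. So $\sigma_q^+=D'$, and $\sigma_q^\vee=\kappa\,c(D',\cdot)+\beta_0^\vee$ with $\kappa\geq2$ and $\beta_0\in S$. Evaluating on $\gamma$ we get $\langle\beta_0^\vee,\gamma\rangle\geq2$. By (1), all the colors moved by $\beta_0$ are then positive on $\gamma$ and have $e(D)=p$. Hence $\beta_0$ is orthogonal to $J_{p-1}$.

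Set $\gamma''=\gamma'+\sigma_q$ and $h=e(D')=e_q$. Since $c(D'',\sigma_q)<0$, we have $c(D',\gamma'')\leq1$ and $c(D,\gamma'')\leq0$ for $D\neq D'$. If $h=0$, then $\gamma''\in\Gamma_0$. If $h>0$, we check that $(\gamma'',h)$ is good. Condition (1) has just been seen. As $c(D',\sigma_h)<0$ and $c(D'',\sigma_h)=0$, we have $(\sigma_p,\sigma_h)<0$, which gives (2) by \eqref{long}. Both $c(D',\cdot)$ and $\beta_0^\vee$ vanish on $J_{h-1}$, so $\sigma_q$ is orthogonal to $J_{h-1}$, which gives (3). In either case $\gamma''\in\Gamma_h$, and \eqref{descent} yields $\gamma'\in\Gamma_q$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{chart}]
We show by induction on $j$ that $\tau_j\in\Gamma_{j-1}$. Lemma \ref{key}, with $k=e_j<j$, gives $\sigma_j\in\Gamma_{e_j}\subset\Gamma_{b_j}$. Subtracting $\tau_{b_j+1},\dots,\tau_{j-1}$ in turn by means of \eqref{divide}, we get $\tau_j\in\Gamma_{j-1}$. This proves the first assertion.

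By Lemma \ref{ideals} and \eqref{unit}, the maximal ideal of $\cO_r$ is generated by $f_{\tau_1},\dots,f_{\tau_r}$. On the other hand $O_r$ is the image of an orbit of codimension $r$, so $\dim\cO_r\geq r$. Hence $\cO_r$ is regular of dimension $r$. The map from the closed orbit of $N$ to $O_r$ is then a finite equivariant map of flag varieties, so it is an isomorphism. Thus the birational extension $\cO_r\subset\cO$ is unramified, and $\cO_r=\cO$ by Zariski's main theorem. The locus where $N\to X'_r$ is a local isomorphism is open, $G$-stable and meets the closed orbit, so it is the whole of $N$. A birational local isomorphism is an open immersion.
\end{proof}

\begin{Corollary}\label{minimal}
The variety $M$ is obtained from $X$ by successively blowing up the strict transforms of $\pi(M^{\sigma_1}),\dots,\pi(M^{\sigma_r})$.
\end{Corollary}
\begin{proof}
Take $b_j=j-1$. Then $N=M$ and $N_j=M^{\sigma_j}$, so $X'_r=M$ by Proposition \ref{chart}. We have $\pi(M^{\sigma_j})=Y(A_j)$ with $A_j=(\Sigma\setminus\{\sigma_j\})^\circ\supset J_{j-1}$. For $i<j$ the root $\sigma_i$ lies in $A_j$ and not in $A_i$, so $Y(A_j)\not\subset Y(A_i)$. Hence $X'_{j-1}\to X$ is an isomorphism over the generic point of $Y(A_j)$, and $W_j$ is the strict transform of $Y(A_j)$.
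\end{proof}

\section{The blow-up of all the orbit closures}\label{sec:all}
We keep the notation $Y_a$, $X^{(a)}$, $E_a$, $\cS(X)$ of Theorem \ref{A}, and we write $E(J)=E_a$ when $Y_a=Y(J)$. The boundary will be governed by chains, as in the maximal blow-ups of \cite{MP98}.

\begin{Lemma}\label{separation}
If $Y_a$ and $Y_b$ are not comparable and $a<b$, then their strict transforms in $X^{(a-1)}$ are disjoint. A family of divisors $E_a$ has non-empty intersection if and only if the corresponding $Y_a$ form a chain.
\end{Lemma}
\begin{proof}
The coordinate ring of a model is multiplicity free in each degree, so its $G$-stable ideal sheaves satisfy
$$(\mathcal I+\mathcal I')\cap\mathcal J^n=(\mathcal I\cap\mathcal J^n)+(\mathcal I'\cap\mathcal J^n).$$
In the blow-up of $\mathcal J$, the strict transform of the subscheme defined by $\mathcal I$ has homogeneous ideal $\bigoplus_n\mathcal I\cap\mathcal J^n$. Hence strict transforms commute with intersections of $G$-stable subschemes. The irreducible components of $Y_a\cap Y_b$ are among $Y_1,\dots,Y_{a-1}$, so the strict transform of $Y_a\cap Y_b$ in $X^{(a-1)}$ is empty. This proves the first assertion, and shows that $E_a\cap E_b=\emptyset$.

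Given a chain, take a point of its smallest member. Lift it through the blow-ups, keeping it on the strict transform of the smallest member that has not yet been blown up. We end with a point lying on all the corresponding divisors.
\end{proof}

\begin{thm}\label{main}
Conditions (a) and (b) of Theorem \ref{A} are equivalent. If they hold, then $\cS(X)\to X$ factors through $M$, all the centers are smooth, and for every feasible $J\neq\Sigma$
\begin{equation}\label{dim}
\dim Y(J)=|J|+\#\{\text{positive roots of }G\text{ not orthogonal to the span of }J\cup\{\omega(\delta)\}\}.
\end{equation}
\end{thm}
\begin{proof}
Assume (a). For a feasible $J\neq\Sigma$, let $v_J\in\mathcal V$ take the value $1$ on the roots $\sigma\notin J$ such that $J\cup\{\sigma\}$ is feasible, and $0$ on the other spherical roots. By (a), every feasible set properly containing $J$ contains such a root. So $J$ is the largest feasible set on which $v_J$ vanishes.

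\medskip\noindent\textit{Step 1: the charts.}
Fix a maximal chain, and apply Construction \ref{local} with $b_j=e_j$. By Lemma \ref{times} we have $v_j=v_{J_{j-1}}$. So by Proposition \ref{orbits} the divisor $N_j$ dominates $Y(J_{j-1})$.

We claim that $N\to X$ lifts to each $X^{(a)}$, and that $X^{(a)}$ coincides with $X'_j$ in a neighborhood of the image of $N$, where $j$ is the number of members of the chain among $Y_1,\dots,Y_a$. Suppose that this holds up to $a$. For $i>j$ the morphism $X^{(a)}\to X$ is an isomorphism over the generic point of $Y(J_{i-1})$, so $N_i$ dominates the strict transform of $Y(J_{i-1})$. If $Y_{a+1}$ belongs to the chain, then it is $Y(J_j)$, the next center is $W_{j+1}$ near the image of $N$, and Proposition \ref{chart} applies.

Otherwise $Y_{a+1}$ is not comparable with some member of the chain. Just before the first of the two is blown up, their strict transforms are disjoint by Lemma \ref{separation}, and the closed orbit of $N$ maps into the strict transform of the member of the chain. So the inverse image in $N$ of the next center is closed, $G$-stable and misses the closed orbit. It is therefore empty, and the claim follows.

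By Proposition \ref{chart}, $N$ is an open subset of $\cS(X)$. Moreover $E(J_{j-1})\cap N=N_j$ as schemes, and the other divisors $E(J)$ do not meet $N$.

\medskip\noindent\textit{Step 2: the charts cover $\cS(X)$.}
Every orbit closure of $\cS(X)$ is the center of some $v\in\mathcal V$. So it is enough to find a maximal chain whose cone contains $v$, that is such that $v(\tau_j)\geq0$ for all $j$. We build it, together with numbers $t_0=0,t_1,\dots,t_r$, as in Dijkstra's shortest path algorithm.

Suppose that $\sigma_1,\dots,\sigma_k$ have been chosen. Call $\sigma\notin J_k$ a candidate if $J_k\cup\{\sigma\}$ is feasible; candidates exist by (a). For a candidate let $e(\sigma)$ be the least $i$ such that $J_i\cup\{\sigma\}$ is feasible, in agreement with Lemma \ref{times}. Let $\sigma_{k+1}$ be a candidate minimizing $t_{e(\sigma)}+v(\sigma)$, and let $t_{k+1}$ be the minimum. Either $e(\sigma_{k+1})=k$, or $\sigma_{k+1}$ was already a candidate at the previous step. In both cases $t_{k+1}\geq t_k$. Since $v(\sigma_j)=t_j-t_{e_j}$ for all $j$, formula \eqref{tau} gives $v(\tau_j)=t_j-t_{j-1}\geq0$.

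It follows that $\cS(X)$ is smooth and maps to $M$, and that the $E_a$ are smooth and transversal. Let $\mathcal C$ be a chain of proper feasible sets. In every chart, $\bigcap_{J\in\mathcal C}E(J)$ is either empty or the center of the valuation $\sum_{J\in\mathcal C}v_J$, which does not depend on the chart. So this intersection is an orbit closure, and all the orbit closures arise in this way. This proves (b).

\medskip\noindent\textit{Step 3: the centers.}
Let $W\subset X^{(a-1)}$ be the strict transform of $Y_a=Y(J)$. It is enough to prove that $W$ is smooth along each of its closed orbits. Such an orbit is the image of the closed orbit of a chart $N$. By Step 1 the set $J$ belongs to the corresponding chain, say $J=J_j$, and the local ring to be considered is $\cO_j/\mathfrak a_{j+1}$.

If $\gamma\in\Gamma_j$ and $v_i(\gamma)>0$ for some $i>j$, then $f_\gamma$ vanishes on the strict transform of $Y(J_{i-1})$, which contains $W$. So by Lemma \ref{ideals} and \eqref{unit} the maximal ideal of $\cO_j/\mathfrak a_{j+1}$ is generated by $f_{\tau_1},\dots,f_{\tau_j}$. These functions also distinguish the nested prime ideals of the images of $N_i\cap\dots\cap N_{j+1}$, for $i=1,\dots,j+1$. Hence $\cO_j/\mathfrak a_{j+1}$ is regular of dimension $j$. Thus $W$ is smooth, and $\dim Y(J)=j+\dim O_j$.

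For $(n_0,\dots,n_j)$ in a non-empty open cone, $n_0$ times the hyperplane class minus the sum of $n_i$ times the $i$-th exceptional divisor is ample on $X'_j$. At the generic point of $O_j$ this line bundle is generated by $s^{n_0}\prod f_{\tau_i}^{n_i}$, which has weight $n_0\omega(\delta)-\sum n_i\tau_i$. So the dimension of the flag variety $O_j$ is the number of positive roots not orthogonal to this weight. Taking the $n_i$ general we get \eqref{dim}.

\medskip\noindent\textit{Step 4: the converse.}
Assume (b), and take a maximal chain, of length $\ell\leq r$. By Lemma \ref{separation} the intersection $O'$ of the $\ell$ corresponding divisors is non-empty and meets no other $E_a$. So $O'$ is a closed orbit of codimension $\ell$. By Lemma \ref{ideals}, in $\cO'=\cO_{\cS(X),O'}$ the principal ideals of these divisors are generated by eigenfunctions $f_{\gamma_1},\dots,f_{\gamma_\ell}$, which form a regular system of parameters.

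The initial form of any $f_\gamma\in\cO'$ is a polynomial in these parameters whose coefficients are $B$-eigenvectors of $K(O')$. Since $O'$ is a flag variety, the coefficients are constant. Hence $\gamma\in\NN\gamma_1+\dots+\NN\gamma_\ell$. Every $f_\gamma$ is a quotient of two $B$-eigenvectors of the coordinate ring of $\cS(X)$, so the $\gamma$ with $f_\gamma\in\cO'$ generate $\ZZ\Sigma$. Therefore $\ell=r$.
\end{proof}

The last assertion of Theorem \ref{A} follows. Indeed, $\cS(X)$ is wonderful with boundary divisors $E_1,\dots,E_m$ exactly when (b) holds and all the $E_a$ have a common point.

\section{Complete symmetric varieties}\label{sec:sym}
Let $X$ be a simple model of an adjoint symmetric space of positive rank, and set $\Theta=\Sigma\cap\Gamma$. By \eqref{symcolors}, a root $\sigma$ lies in $\Theta$ exactly when all the colors positive on $\sigma$ lie in $I$, and
\begin{equation}\label{symgamma}
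\Gamma=\{\gamma\in\NN\Sigma\:|\:(\sigma,\gamma)\leq0\text{ for all }\sigma\in\Sigma\setminus\Theta\}.
\end{equation}
The first assertion below is the description of the orbits found in \cite{Ma09}.

\begin{Proposition}\label{symorbits}
A subset $J\subset\Sigma$ is feasible if and only if each of its connected components meets $\Theta$. All the maximal chains of orbit closures of $X$ have length $r$. There is only one such chain if and only if $\Sigma$ is a path and $\Theta$ is one of its ends.
\end{Proposition}
\begin{proof}
Let $\gamma'$ be the part of $\gamma\in\Gamma$ supported on a connected component of $\supp\gamma$. If this component misses $\Theta$, then $(\gamma',\gamma')=(\gamma',\gamma)\leq0$, which is absurd. Conversely, suppose that all the components of $J$ meet $\Theta$, and let $d(\sigma)$ be the distance from $\sigma$ to $\Theta$ inside $J$. Then $\sum_{\sigma\in J}n^{r-d(\sigma)}\sigma\in\Gamma$ for $n\gg0$.

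If $J'\subsetneq J$ are feasible, adding to $J'$ a root of $J\setminus J'$ that minimizes $d$ gives a feasible set. So all the maximal chains have length $r$. The roots that can be added to a feasible set are its neighbors and the elements of $\Theta$, and the last assertion follows.
\end{proof}

The next lemma is an analogue, for orbit closures in a possibly non-normal model, of the sufficiency part of the smoothness criterion \cite[Theorem B]{BGMR11}.

\begin{Lemma}\label{smooth}
Let $J\subset\Sigma$ be a disjoint union of strings $\{\rho_0,\dots,\rho_n\}$ of type $\mathsf A_{n+1}$, numbered consecutively, with $n\geq0$ depending on the string. Assume that in each string $\rho_0\in\Theta$ and $\rho_1,\dots,\rho_n\notin\Theta$, and that every edge of $\Sigma$ leaving the string joins $\rho_0$ to an element of $\Theta$. Then $Y=Y(J)$ is smooth.
\end{Lemma}
\begin{proof}
Let $P=P^uL$ be the stabilizer of the line $Ks$, with $T\subset L$, and set $Y_s=Y\cap X_s$. By the local structure theorem \cite{BLV86} we have $Y_s\cong P^u\times\Spec A$, where $A=K[Y_s]^{P^u}$. Since $Y_s$ meets the closed orbit, it is enough to show that $A$ is a polynomial ring.

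The highest weight vectors of the $L$-module $A$ are restrictions of functions $f_\gamma$ with $\gamma\in\Gamma\cap\NN J$. By \eqref{symgamma}, this monoid is defined on each string by $2a_i\leq a_{i-1}+a_{i+1}$ for $1\leq i\leq n$, where $a_i$ is the coefficient of $\rho_i$ and $a_{n+1}=0$. So it is freely generated by the elements
\begin{equation}\label{minors}
i\rho_0+(i-1)\rho_1+\dots+\rho_{i-1},\qquad 1\leq i\leq n+1,
\end{equation}
for all the strings. By Lemma \ref{rankone}, with $\eta_1=0$ and $\eta_2=\delta$, we have $f_{\rho_0}\in A$. Let $U_{\rho_0}\subset A$ be the simple $L$-module that it generates.

The simple roots of $L$ are those moving no color of $I$. If $n=0$ they are all orthogonal to $\rho_0$, and $U_{\rho_0}$ is a line. If $n>0$, then $S_{\rho_1}\cup\dots\cup S_{\rho_n}$ is a union of connected components of the Dynkin diagram of $L$. Let $L'\subset L$ be the corresponding semisimple subgroup; the other simple factors of $L$ act trivially on $U_{\rho_0}$. From the Satake diagrams with restricted root system $\mathsf A_{n+1}$ \cite[Section 26]{Ti11}, there are four possibilities, up to duality:
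$$
\begin{array}{c|c|c}
L' & (L')^\theta & U_{\rho_0}\\ \hline
SL(n+1) & SO(n+1) & \Sym^2K^{n+1}\\
SL(n+1)\times SL(n+1) & SL(n+1) & K^{n+1}\otimes (K^{n+1})^*\\
SL(2n+2) & Sp(2n+2) & \bigwedge^2K^{2n+2}\\
Spin(10),\ n=1 & Spin(9) & K^{10}
\end{array}
$$
In each case the highest weight vectors of $\Sym U_{\rho_0}$ are the monomials in $n+1$ elements: the leading principal minors, the leading principal Pfaffians, or $f_{\rho_0}$ and the invariant quadric \cite{HU91}. We call them minors in all cases, and we call the last one the determinant. Their weights are the opposites of \eqref{minors}. Hence $A'=\Sym(\bigoplus U_{\rho_0})$ is multiplicity free, and its highest weights are the opposites of the elements of $\Gamma\cap\NN J$.

It remains to show that the natural map $A'\to A$ is injective, for then it is an isomorphism. Its kernel is an $L$-stable prime ideal. If it is non-zero, it contains a minor of some string, and hence the determinant of that string. Since $f_{\rho_0}\neq0$ in $A$, this string has $n>0$.

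By \cite[Section 2]{DP83}, the open $B$-orbit of $M_J$ contains a point $x=\lim_{t\to0}\chi(t)H$, where $\chi$ is a one-parameter subgroup of $T$ inverted by $\theta$ and orthogonal to $J$. As $\chi$ centralizes $L'$, the point $x$ is fixed by $(L')^\theta$. So evaluation at $\pi(x)$ is a non-zero $(L')^\theta$-fixed element of $U_{\rho_0}^*$. In each of the four cases such an element has non-zero determinant, a contradiction.
\end{proof}

\begin{thm}\label{symfact}
The variety $M$ is obtained from $X$ by successively blowing up the strict transforms of at most $r-|\Theta|$ orbit closures. If $\Sigma$ and $\Theta$ are connected, the centers can be chosen smooth.
\end{thm}
\begin{proof}
Consider the blow-ups $X'_k$ of Corollary \ref{minimal}. Each of them is dominated by $M$, so it is a simple model. The divisor $\delta_k$ in the proof of Lemma \ref{key} is the pull-back of an ample class on $X'_k$. Hence the subset of $\Sigma$ attached to $X'_k$ is
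$$\Theta_k=\{\sigma\:|\:e(\sigma)\leq k\}=\Theta\cup\{\text{neighbors of }\sigma_1,\dots,\sigma_k\}.$$
We choose the ordering step by step. Every component of $\Sigma$ meets $\Theta$. So, as long as $\Theta_k\neq\Sigma$, we can take for $\sigma_{k+1}$ an element of $\Theta_k$ with a neighbor outside $\Theta_k$. By Proposition \ref{symorbits} the roots so chosen are the beginning of a chain of length $r$. After at most $r-|\Theta|$ steps we have $\Theta_k=\Sigma$. Then $\delta_k$ is ample on $M$, and $X'_k=M$ by Theorem \ref{pezzini}.

Now assume that $\Sigma$ and $\Theta$ are connected, so that each $\Theta_k$ is connected. For $\rho\in\Theta_k$ let $\Sigma_\rho$ be the union of $\{\rho\}$ and of the components of $\Sigma\setminus\Theta_k$ adjacent to $\rho$. Since $\Sigma$ is a tree, the $\Sigma_\rho$ form a partition of $\Sigma$. Call $\rho$ \textit{plain} if $\Sigma_\rho$ is of type $\mathsf A$ with $\rho$ at one end.

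At most one element of $\Theta_k$ is not plain. This is clear if $|\Theta_k|=1$. Otherwise every $\rho$ has a neighbor in $\Theta_k$. So, if $\rho$ is not plain, $\Sigma_\rho$ contains a multiple edge or a branch vertex of $\Sigma$, and a connected Dynkin diagram has at most one of these in total.

If there is a root that is not plain, it has a neighbor outside $\Theta_k$, and we take it as $\sigma_{k+1}$. In any case all the roots of $\Theta_k\setminus\{\sigma_{k+1}\}$ are plain. By Propositions \ref{orbits} and \ref{symorbits}, the center $W_{k+1}\subset X'_k$ corresponds to the feasible set $\Sigma\setminus\Sigma_{\sigma_{k+1}}$. So it is smooth by Lemma \ref{smooth}, applied to $X'_k$.
\end{proof}

\begin{Example}\label{symplectic}
For the variety $X_{2r}$ of \cite{CM20} we have $G=Sp(2r)$, $\Sigma=\{2\alpha_1,\dots,2\alpha_r\}$, $\omega(\delta)=2\omega_1$ and $\Theta=\{2\alpha_1\}$. The proper orbit closures are $Y_k=Y(\{2\alpha_1,\dots,2\alpha_{k-1}\})$ for $k=1,\dots,r$, and \eqref{dim} gives
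$$\dim Y_k=(k-1)+r^2-(r-k)^2=2rk+k-k^2-1.$$
Here $\cS(X_{2r})=M$, and by the proof of Theorem \ref{symfact} it is reached after the first $r-1$ blow-ups. This is \cite[Theorem 1.1]{CM20}.

The same blow-up description holds for the model at either end of the diagram, for every restricted root system of type $\mathsf A$, $\mathsf B$, $\mathsf C$, $\mathsf{BC}$, $\mathsf F_4$ or $\mathsf G_2$. For instance it holds for the closure of $SO(2r+1)$ in the projective space of matrices, which is not normal for $r\geq2$ \cite[Theorem A]{BGMR11}.
\end{Example}

\section{Counterexamples}\label{sec:ex}
The first example completes the proof of Theorem \ref{C}.

\begin{Example}\label{hyperdet}
Let $G=SL(2)^3$, and let $X\subset\PP(K^2\otimes K^2\otimes K^2)$ be the tangential variety of the Segre threefold, that is the quartic defined by Cayley's hyperdeterminant. Let $M\to(\PP^1)^3$ be the $\PP^3$-bundle of embedded tangent spaces. A Borel subgroup acts on a fiber by rescaling the coordinates $t_1,t_2,t_3$ and adding multiples of them to $t_0$. So $M$ is wonderful of rank three, with boundary divisors $\{t_i=0\}$ for $i=1,2,3$.

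Identify the tensor product with $K[\epsilon_1,\epsilon_2,\epsilon_3]/(\epsilon_1^2,\epsilon_2^2,\epsilon_3^2)$. In affine coordinates, $\pi$ sends $(u,t)$ to
$$\prod_i(1+u_i\epsilon_i)\Big(1+\sum_it_i\epsilon_i\Big)=\prod_i\big(1+(u_i+t_i)\epsilon_i\big)\Big(1-\sum_{i<j}t_it_j\epsilon_i\epsilon_j+2t_1t_2t_3\,\epsilon_1\epsilon_2\epsilon_3\Big).$$
So $X$ is locally $\mathbb A^3\times\Spec K[t_1t_2,t_1t_3,t_2t_3,t_1t_2t_3]$, and it is normal. Its proper orbit closures are the Segre threefold and the images of the three boundary divisors, so its maximal chains have length two. On $M$ their ideals generate $(t_1t_2,t_1t_3,t_2t_3)$ and $t_i(t_j,t_k)$, where $\{i,j,k\}=\{1,2,3\}$. None of these is invertible. Hence $\pi$ does not factor through the blow-up of any orbit closure.
\end{Example}

Next, we show that Theorem \ref{A} fails for non-normal orbit closures in general.

\begin{Example}\label{nonnormal}
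Let $X_1\subset\PP^3$ be the tangent developable of the twisted cubic, and set $X=X_1\times X_1\subset\PP(\Sym^3K^2\otimes\Sym^3K^2)$. This is the closure of a spherical $SL(2)^2$-orbit of rank two. It has four orbits and satisfies condition (a).

Along the closed orbit, $X$ is locally $\mathbb A^2\times\Spec K[x^2,x^3,y^2,y^3]$. Omitting the first factor, one chart of the blow-up of the closed orbit has coordinate ring $K[x,u^2,xu^3]$, where $u=y/x$. The strict transform of $\{x=0\}$ misses this chart, and that of $\{y=0\}$ has ideal $(u^2,xu^3)$. The blow-up of this ideal has the Whitney umbrella $\Spec K[x,u^2,xu]$ as a chart. So $\cS(X)$ is singular.
\end{Example}

Finally, smooth centers may fail to exist in Theorem \ref{symfact} when $\Theta$ is disconnected.

\begin{Example}\label{disconnected}
Consider the group $PGL(6)$ as a symmetric space, so that $\Sigma=\{\rho_1,\dots,\rho_5\}$ is of type $\mathsf A_5$. Let $X$ be the normal simple model with $\Theta=\{\rho_2,\rho_4\}$. A smooth $G$-stable closed subvariety of $X$ is irreducible, since all its components contain the closed orbit. Suppose that $\pi$ factors through the blow-up of a smooth proper $Y(J)$.

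By Lemma \ref{ideals}, the set of $\gamma\in\Gamma$ with $\supp\gamma\not\subset J$ then has a least element for the coefficientwise order. If $\rho_i\notin J$ occurs in this element, then $J=(\Sigma\setminus\{\rho_i\})^\circ$. The case $i=3$ is impossible, since $2\rho_2+\rho_3$ and $\rho_3+2\rho_4$ lie in $\Gamma$ while $\rho_3$ does not.

By symmetry we may assume that $i\leq2$, so that $J\supset\{\rho_3,\rho_4,\rho_5\}$. Then $\Gamma\cap\NN J$ has the face $\{(a_3,a_4,a_5)\in\NN^3\:|\:2a_3\leq a_4,\ 2a_5\leq a_4\}$, which is not free. On the other hand, as $Y(J)$ is smooth, the slice $\Spec A$ given by the local structure theorem is a multiplicity free $L$-module, and the monoid of highest weights of the coordinate ring of such a module is free \cite{HU91}. This is a contradiction. Hence $M\to X$ is not a composition of blow-ups along smooth $G$-stable centers, although $\cS(X)\to X$ is.
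\end{Example}

\end{document}
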